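\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{theoremnonumber}{\begin{trivlist}\item[]{\bf Theorem.}\ \em}
{\end{trivlist}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\tor}{\operatorname{Tor}}

\begin{document}

\title[Tetrahedral curves via Koszul homology]{Tetrahedral curves via Koszul homology and a sign argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Francisco's characterization of the arithmetically Cohen-Macaulay tetrahedral curves. The Koszul complex turns the problem into a question about four affine functions on a rectangle of lattice points. We answer it by observing that a zero of any one of these functions already obstructs the Cohen-Macaulay property.
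\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}

The aim of this note is to simplify the proof of a theorem about monomial ideals in four variables. Let $k$ be any field and $R=k[a,b,c,d]$. Six nonnegative integers $p_1,\dots,p_6$ determine the ideal
\[ I = (a,b)^{p_1} \cap (a,c)^{p_2} \cap (a,d)^{p_3} \cap (b,c)^{p_4} \cap (b,d)^{p_5} \cap (c,d)^{p_6}, \]
and the subscheme $C \subset \pr^3$ cut out by $I$ is called a {\it tetrahedral curve}. It is {\it arithmetically Cohen-Macaulay} (ACM) if $R/I$ is Cohen-Macaulay. As usual, the trivial curve, for which $I=R$, counts as ACM.

Schwartau \cite{S} found the ACM curves with $p_2=p_5=0$. Migliore and Nagel \cite{MN} used basic double links to obtain an algorithm that decides the general case, and they asked for an explicit list of the ACM exponent vectors \cite[Question 7.4(5)]{MN}. Francisco \cite[Theorem 5.3]{F} supplied the list. Note that permuting the variables makes any one of $p_1+p_6$, $p_2+p_5$, $p_3+p_4$ the first of these sums.

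\begin{theoremnonumber}
Assume that $p_1+p_6 \ge \max(p_2+p_5,p_3+p_4)$. The curve $C$ is ACM exactly when one or more of the following hold:
\begin{enumerate}[(i)]
\item $p_1=0$ or $p_6=0$;
\item $p_1+p_6-\max(p_2+p_5,p_3+p_4) \in \{0,1\}$;
\item $2p_1 < p_2+p_3+3-p_6$, or $2p_1 < p_4+p_5+3-p_6$, or $2p_6 < p_2+p_4+3-p_1$, or $2p_6 < p_3+p_5+3-p_1$;
\item condition (iii) fails, $p_1+p_6=2+p_2+p_5=2+p_3+p_4$, and $p_1+p_3+p_5$ is even.
\end{enumerate}
\end{theoremnonumber}

We know of two earlier proofs. Each reduces the theorem to a system of linear inequalities and then decides when that system has a nonnegative integer solution. Francisco's reduction uses polarization, Alexander duality, and the theorems of Eagon--Reiner and Fr\"oberg. He treats the system by repeatedly adjusting a trial solution, in several cases, and by Gaussian elimination in a boundary case. Giang and Hoa \cite[Theorem 3.2]{GH} make the reduction with Takayama's formula for local cohomology \cite{T}; Minh and Trung \cite[Section 1]{MT} later generalized this step. Giang and Hoa then apply Fourier--Motzkin elimination, pruning intermediate systems of 20 and 24 inequalities, and handle integrality in a separate lemma. Their computation also gives the diameter of the Hartshorne--Rao module, which we do not consider.

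Our proof shortens both halves. It runs as follows.
\begin{itemize}
\item In each multidegree, the Koszul homology of $I$ is the homology of a simplicial complex on at most four vertices. Only a square can obstruct the ACM property, and this gives the linear system directly.
\item If we drop integrality and nonnegativity of the unknowns but keep their pairwise sums integral, the solutions form a rectangle $B$ of lattice points. Conditions (ii), (iii), and (iv) say that $B$ is empty, that one unknown is negative throughout $B$, and that $B$ is a single point of the wrong parity.
\item Unless (i) holds, a point of $B$ at which one unknown vanishes is automatically a nonnegative integer solution. So on an ACM curve no unknown changes sign, and the theorem follows.
\end{itemize}
The system itself is Francisco's \cite[Corollary 3.7]{F}, and squares play the same role in his complementary graphs. He also solved the system in half-integers when $B$ is a single point \cite[Proposition 5.2]{F}. Working one multidegree at a time is the approach of \cite{GH,MT}. What we contribute is the direct derivation of the system and, above all, the sign argument that replaces the case analysis and the elimination. No result of these papers is used; we need only the Auslander--Buchsbaum formula and the Koszul complex.

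Section~\ref{s.prelim} recalls these two tools, and Section~\ref{s.equivalent} derives the system. In Section~\ref{s.acm} we introduce the rectangle and see that (i)--(iv) are sufficient. Section~\ref{s.final} shows that there are no other cases.

\section{Preliminaries on Koszul homology} \label{s.prelim}

If $I \ne R$, then $I$ has height two, so by the Auslander--Buchsbaum formula $R/I$ is Cohen-Macaulay if and only if $I$ has projective dimension at most one. Thus, the case $I=R$ included,
\begin{equation} \label{e.tor}
C \text{ is ACM} \iff \tor_2^R(I,k)=0.
\end{equation}

Let $\N=\{0,1,2,\dots\}$. For $\beta \in \Z^4$, write $z^\beta=a^{\beta_1}b^{\beta_2}c^{\beta_3}d^{\beta_4}$. For $F \subseteq \{1,2,3,4\}$, let $e_F \in \{0,1\}^4$ be the indicator vector of $F$.

\begin{definition} \label{d.koszul}
The {\bf upper Koszul simplicial complex} of $I$ in degree $\alpha \in \N^4$ is
\[ K^\alpha=\{F \subseteq \{1,2,3,4\} : z^{\alpha-e_F} \in I\}. \]
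\end{definition}

Tensor $I$ with the Koszul complex on $a,b,c,d$. The part of degree $\alpha$ has one basis element for each $F \in K^\alpha$, in homological degree $|F|$, and its differential is the simplicial boundary map. This gives the standard formula \cite[Theorem 1.34]{MS}
\begin{equation} \label{e.koszul}
\tor_2^R(I,k)_\alpha \cong \widetilde H_1(K^\alpha;k).
\end{equation}

\section{An equivalent formulation} \label{s.equivalent}

From now on we assume that $p_1+p_6 \ge \max(p_2+p_5,p_3+p_4)$. In this section it is convenient to write $(p_{12},p_{13},p_{14},p_{23},p_{24},p_{34})$ for $(p_1,\dots,p_6)$. Then $z^\beta \in I$ if and only if
\begin{equation} \label{e.member}
\beta_u \ge 0 \ \text{ for all } u \qquad \text{and} \qquad \beta_u+\beta_v \ge p_{uv} \ \text{ for all } u<v.
\end{equation}
By a {\it square} we mean a simplicial complex consisting of a 4-cycle and nothing else. Its four edges are its {\it sides}, and the two missing edges are its {\it diagonals}.

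\begin{lemma} \label{l.square}
We have $\widetilde H_1(K^\alpha;k) \ne 0$ if and only if $K^\alpha$ is a square.
\end{lemma}

\begin{proof}
Each inequality in \eqref{e.member} involves at most two coordinates, so every nonface of $K^\alpha$ contains a nonface with at most two elements. Hence every 3-cycle of edges bounds a face. A 4-cycle with a chord is a sum of two 3-cycles, so it is a boundary too. As there are at most four vertices, nonzero $\widetilde H_1$ requires a 4-cycle without a chord, which is then all of $K^\alpha$. Conversely, a square has $\widetilde H_1 \cong k$.
\end{proof}

The next statement is \cite[Corollary 3.7]{F}, with each unknown lowered by one.

\begin{proposition} \label{p.system}
The curve $C$ fails to be ACM if and only if some $x \in \N^4$ satisfies
\begin{equation} \label{e.system}
\begin{aligned}
x_1+x_2&=p_1-1, &\qquad x_1+x_3 &\ge p_2, &\qquad x_1+x_4 &\ge p_3,\\
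x_3+x_4&=p_6-1, & x_2+x_4 &\ge p_5, & x_2+x_3 &\ge p_4.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e.tor}, \eqref{e.koszul}, and Lemma~\ref{l.square}, $C$ fails to be ACM if and only if some $K^\alpha$ is a square. Put $x=\alpha-(1,1,1,1)$. By \eqref{e.member}, all four vertices belong to $K^\alpha$ if and only if $x \in \N^4$ and $x_u+x_v \ge p_{uv}-1$ for all $u<v$. In that case, $\{u,v\}$ is an edge if and only if $x_u+x_v \ge p_{uv}$. So $K^\alpha$ is a given square exactly when $x \in \N^4$ and
\[ x_u+x_v \ge p_{uv} \ \text{ on the sides}, \qquad x_u+x_v=p_{uv}-1 \ \text{ on the diagonals}. \]
For the diagonals $\{1,2\}$ and $\{3,4\}$, this is \eqref{e.system}. The other two choices of diagonals cannot occur, since they would make $p_2+p_5-2$ or $p_3+p_4-2$ equal to $x_1+x_2+x_3+x_4 \ge p_1+p_6$.
\end{proof}

\section{Sufficient conditions for being ACM} \label{s.acm}

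We describe the solutions of \eqref{e.system} by the two sums $s=x_1+x_3$ and $t=x_1+x_4$. Put $n=p_1+p_6-2$ and
\[ B=\{(s,t) \in \Z^2 : p_2 \le s \le n-p_5, \ \ p_3 \le t \le n-p_4\}. \]
Define four integer-valued functions on $B$ by
\begin{align*}
y_1&=s+t+1-p_6, & y_3&=s+(n-t)+1-p_1,\\
y_2&=(n-s)+(n-t)+1-p_6, & y_4&=(n-s)+t+1-p_1.
\end{align*}
Their pairwise sums are
\begin{equation} \label{e.sums}
\begin{aligned}
y_1+y_2&=2(p_1-1), &\quad y_1+y_3&=2s, &\quad y_1+y_4&=2t,\\
y_3+y_4&=2(p_6-1), & y_2+y_4&=2(n-s), & y_2+y_3&=2(n-t).
\end{aligned}
\end{equation}
In particular, at any point of $B$ the four values have the same parity. Call a point of $B$ an {\it obstruction} if these values are all even and nonnegative.

\begin{lemma} \label{l.obstruction}
The curve $C$ is ACM if and only if $B$ contains no obstruction.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{p.system}. At an obstruction, $x=y/2 \in \N^4$ satisfies \eqref{e.system}, by \eqref{e.sums}. Conversely, if $x \in \N^4$ satisfies \eqref{e.system}, then $(x_1+x_3,x_1+x_4) \in B$. At this point $y$ and $2x$ have the same pairwise sums, so $y=2x$.
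\end{proof}

The conditions of the theorem can now be read off from the rectangle.

\begin{proposition} \label{p.dictionary}
\mbox{}
\begin{enumerate}[(a)]
\item $B$ is empty if and only if (ii) holds.
\item If $B$ is nonempty, then some $y_u$ is negative on all of $B$ if and only if (iii) holds.
\item $B$ is a single point at which $y_1$ is odd if and only if $p_1+p_6=2+p_2+p_5=2+p_3+p_4$ and $p_1+p_3+p_5$ is even.
\end{enumerate}
Each of (i)--(iv) therefore implies that $C$ is ACM.
\end{proposition}

\begin{proof}
(a) The rectangle is empty exactly when $n<\max(p_2+p_5,p_3+p_4)$. Under our assumption on $p_1+p_6$, this is (ii).

(b) Evaluating at the corners of $B$ gives
\begin{align*}
\max y_1&=2p_1+p_6-3-p_4-p_5, & \max y_3&=2p_6+p_1-3-p_3-p_5,\\
\max y_2&=2p_1+p_6-3-p_2-p_3, & \max y_4&=2p_6+p_1-3-p_2-p_4.
\end{align*}
Condition (iii) says that one of these numbers is negative.

(c) The rectangle is a single point exactly when $n=p_2+p_5=p_3+p_4$. The point is then $(p_2,p_3)$, where $y_1=p_2+p_3+1-p_6=p_1+p_3-p_5-1$.

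Thus each of (ii), (iii), and (iv) rules out obstructions. So does (i), because it makes $y_1+y_2$ or $y_3+y_4$ equal to $-2$.
\end{proof}

\begin{example}
For two skew lines, with exponents $(1,0,0,0,0,1)$, we have $B=\{(0,0)\}$ and $y=(0,0,0,0)$, so the curve is not ACM. For the exponents $(2,1,1,1,1,2)$, we have $B=\{(1,1)\}$ and $y=(1,1,1,1)$, so the curve is ACM.
\end{example}

\section{The final case} \label{s.final}

It remains to see that nothing else can prevent an obstruction.

\begin{proposition} \label{p.sign}
If $C$ is ACM and (i), (ii), and (iii) all fail, then $B$ is a single point at which $y_1$ is odd.
\end{proposition}

\begin{proof}
Since (ii) fails, $B$ is nonempty. Since (i) fails, all six sums in \eqref{e.sums} are even and nonnegative on $B$. So if one $y_u$ vanished at a point of $B$, the other three would be even and nonnegative there, and the point would be an obstruction. By Lemma~\ref{l.obstruction}, no $y_u$ vanishes on $B$.

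Any two points of $B$ are joined within $B$ by horizontal and vertical unit steps, and each step changes each $y_u$ by $\pm 1$. Hence each $y_u$ has constant sign on $B$. Since (iii) fails, all four signs are positive, by Proposition~\ref{p.dictionary}(b).

A point of $B$ with $y_1$ even would now be an obstruction, so $y_1$ is odd throughout $B$. But a unit step changes the parity of $y_1$, so $B$ has only one point.
\end{proof}

\begin{theorem} \label{t.main}
Over any field, a tetrahedral curve with $p_1+p_6 \ge \max(p_2+p_5,p_3+p_4)$ is ACM if and only if it satisfies at least one of the conditions (i)--(iv) of Section~\ref{s.intro}.
\end{theorem}

\begin{proof}
The conditions are sufficient by Proposition~\ref{p.dictionary}. If $C$ is ACM and (i)--(iii) fail, then Propositions~\ref{p.sign} and~\ref{p.dictionary}(c) give (iv).
\end{proof}

\end{document}
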